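# A short proof of the window theorem for Donaldson–Thomas categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Toda's window theorem for the $\mathbb C^*$-equivariant DT categories of quasi-smooth derived stacks with good moduli spaces. We define the window by the highest weights of the tensor product with a perfect complex supported at a closed point. An elementary lemma shows that the choice of this complex does not matter. This removes the comparison of local presentations, all arguments on formal fibers, and the formal neighborhood hypothesis. The window theorems for GIT quotients are not used.

## 1. Introduction

### 1.1. Background

Let $\mathfrak M$ be a quasi-smooth derived stack over $\mathbb C$ which is QCA in the sense of [DG13]. Write $\mathcal M$ for its classical truncation, and put $\mathcal N=t_0(\Omega_{\mathfrak M}[-1])$. Each object of $D^b_{\rm coh}(\mathfrak M)$ has a singular support, which is a conical closed subset of $\mathcal N$ [AG15].

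Fix $l\in\operatorname{Pic}(\mathcal M)_{\mathbb R}$. A point $p\in\mathcal N$ is *$l$-semistable* if $l$ has non-negative weight at $f(0)$ for every $f\colon[\mathbb A^1/\mathbb C^*]\to\mathcal N$ with $f(1)=p$. Let $\mathcal Z$ be the unstable locus, and let $\mathcal C_{\mathcal Z}$ consist of the objects with singular support in $\mathcal Z$. Toda [Toda] defined the *DT category*
$$\mathcal{DT}^{\mathbb C^*}(\mathcal N^{l\text{-ss}}):=D^b_{\rm coh}(\mathfrak M)/\mathcal C_{\mathcal Z}.$$

The main general theorem of [Toda] about these categories is the window theorem, which realizes them inside $D^b_{\rm coh}(\mathfrak M)$. From it Toda derives wall-crossing equivalences for one dimensional sheaves on local surfaces, and the categorical MNOP/PT correspondence for reduced classes [Toda, Theorems 1.4.4, 1.4.5]. The window theorem is our subject. The results of [Toda] on D0-D2-D6 moduli stacks, linear Koszul duality and Hall products are neither used nor reproved here.

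### 1.2. Window theorem for DT categories

From now on $\mathcal M$ has a good moduli space $\mathcal M\to M$. A closed point $x\in\mathcal M$ has a reductive stabilizer $G_x$, which acts on
$$\mathbb V_x:=\mathcal H^0(\mathbb T_{\mathfrak M}|_x)\oplus\mathcal H^1(\mathbb T_{\mathfrak M}|_x)^\vee .$$
An $\mathbb R$-line bundle $l$ gives a real character $l_x$ of $G_x$.

**Definition 1.2.1.** A *symmetric structure* $\mathbb S$ is a choice, for each closed point $x$, of a $G_x$-stable decomposition $\mathbb V_x=\mathbb S_x\oplus\mathbb U_x$ with $\mathbb S_x\cong\mathbb S_x^\vee$. For $l,\delta\in\operatorname{Pic}(\mathcal M)_{\mathbb R}$ we use the following terms, each condition being required at every closed point.

1. $\delta$ is *$l$-generic* if $\langle\lambda,\delta_x\rangle\notin\mathbb Q$ for all cocharacters $\lambda$ of $G_x$ with $\langle\lambda,l_x\rangle\ne0$.
2. $l$ is *$\mathbb S$-generic* if $l_x$ lies in no proper subspace of the real weight space of $G_x$ spanned by weights of $\mathbb S_x$.
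3. $l$ is *compatible with $\mathbb S$* if $\mathbb V_x^{l_x\text{-ss}}=\mathbb S_x^{l_x\text{-ss}}\times\mathbb U_x$.

**Theorem 1.2.2.** *For each symmetric structure $\mathbb S$ and each $\delta\in\operatorname{Pic}(\mathcal M)_{\mathbb R}$ there is a triangulated subcategory $\mathcal W^{\mathbb S}_\delta(\mathfrak M)\subset D^b_{\rm coh}(\mathfrak M)$ with the following property. Whenever $\delta$ is $l$-generic, the functor*
$$\Theta_l\colon\mathcal W^{\mathbb S}_\delta(\mathfrak M)\to\mathcal{DT}^{\mathbb C^*}(\mathcal N^{l\text{-ss}})$$
*is fully faithful. If moreover $l$ is $\mathbb S$-generic and compatible with $\mathbb S$, then $\Theta_l$ is an equivalence.*

This is [Toda, Theorems 1.4.3, 5.2.7], without the assumption made there that $\mathfrak M$ satisfies the formal neighborhood theorem. The geometric applications use the following consequence.

**Corollary 1.2.3.** *Let $l_1$ be $\mathbb S$-generic and compatible with $\mathbb S$. For every $l_2$ there is a fully faithful functor*
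$$\mathcal{DT}^{\mathbb C^*}(\mathcal N^{l_1\text{-ss}})\hookrightarrow\mathcal{DT}^{\mathbb C^*}(\mathcal N^{l_2\text{-ss}}).$$
*It is an equivalence if $l_2$ is also $\mathbb S$-generic and compatible with $\mathbb S$.*

**Remark 1.2.4.** In [Toda, Definition 5.1.3], genericity requires that $l_x$ be parallel to no face of the weight polytope of $\bigwedge^*\mathbb S_x$. Here a face must be read as the locus where a non-zero linear form is maximal. Otherwise $[\mathbb A^2/\mathbb C^*]\times B\mathbb C^*$, with weights $\pm1$ on $\mathbb A^2$, would be allowed, although its window contains at most one weight of the second factor. The condition on faces implies (2), and (2) is what is checked in the applications [Toda, Lemma 5.1.15].

### 1.3. Idea of the proof and related works

Like [Toda], which follows Halpern-Leistner's work on K3 surfaces [HL], we work étale locally on $M$, apply Koszul duality, and glue. The simplification is in three steps.

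**Defining the window.** In [Toda] the window is defined through embeddings into smooth stacks. Much of the proof compares different embeddings, first for a fixed group and then on formal fibers [Toda, Sections 5.2, 5.3, 7.3]. The later theory of limit categories [PT, Todc] uses derived regularizations of maps $B\mathbb C^*\to\mathfrak M$ instead. We use the number
$$\operatorname{top}_\lambda(E\otimes K)-\operatorname{top}_\lambda(K),$$
where $K\neq0$ is any perfect complex supported at $x$ and $\operatorname{top}_\lambda$ is the highest $\lambda$-weight. Computing the highest weight of $E\otimes K\otimes K'$ in two ways shows that this is independent of $K$. No map between two presentations is ever constructed.

**Generation.** The original proof invokes the GIT window theorem [HL15, BFK19] and the magic window theorem [HLS20], and matches their windows with the intrinsic one. We need only a generation statement for vector bundles, which we prove by one induction on the Euclidean distance to a polytope. The complexes in that induction are those of Špenko–Van den Bergh [ŠVdB17] and Halpern-Leistner–Sam [HLS20]. Ordering by a quadratic norm also appears in the semiorthogonal decompositions of Bu–Pădurariu–Toda [BPT].

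**Passing to factorizations.** We regard the differential of a factorization as an extra ring element $d$ with $d^2=w$, and take an ordinary free resolution. This replaces the lifting of differentials to resolutions, which goes back to Segal [Seg11].

We also use no $\Theta$-stratifications of $\mathcal N$ and no Hall induction functors on $\mathfrak M$, on which [Todb] and [BPT] rely. The substantial results we quote are:

- the Luna slice theorem for stacks;
- the foundations of ind-coherent sheaves and singular support;
- the étale local nature of compact generation;
- Teleman's quantization theorem;
- the Borel–Weil–Bott theorem.

Versions of all of these also underlie the original proof. No result of [Toda] is used.

### 1.4. Organization of this paper

Section 2 describes DT categories in local charts. Section 3 defines the window. Section 4 treats vector bundles on linear GIT quotients. Section 5 proves Theorem 1.2.2. Three standard facts are deferred to Section 6.

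### 1.5. Notation and convention

Artin stacks have quasi-compact and separated diagonal, as the slice theorem requires. Reductive groups may be disconnected. Triangulated categories carry their dg-enhancements, and functors between them are derived.

For a quasi-compact étale $U\to M$, let $\mathfrak M_U\to\mathfrak M$ be the étale map with truncation $\mathcal M\times_MU\to\mathcal M$. Once $l$ is fixed, we write $\mathcal{DT}(U)$ for the DT category of $\mathfrak M_U$.

For a virtual representation $W$ and a cocharacter $\lambda$, let $\langle\lambda,W\rangle$ be the sum of the $\lambda$-weights of $W$, and $\langle\lambda,W\rangle_+$ the sum of the positive ones. Thus
$$\langle-\lambda,W\rangle_+=\langle\lambda,W^\vee\rangle_+=\langle\lambda,W\rangle_+-\langle\lambda,W\rangle .$$
For an actual representation, $\operatorname{top}_\lambda(W)$ is the largest $\lambda$-weight, with $\operatorname{top}_\lambda(0)=-\infty$.

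We compute morphisms in a quotient $\mathcal D/\mathcal C$ in the usual way [Dri04]. Suppose that $F'\to F\to F''$ is a triangle in $\operatorname{Ind}\mathcal D$, with $F\in\mathcal D$, $F'\in\operatorname{Ind}\mathcal C$ and $F''$ right orthogonal to $\mathcal C$. Then
$$\mathbf R\mathrm{Hom}_{\mathcal D/\mathcal C}(E,F)=\mathbf R\mathrm{Hom}(E,F'').\tag{1.5.1}$$

## 2. Koszul duality equivalence

The material of this section is known. We put it in a form which involves only modules over a ring.

### 2.1. Local model

Fix a closed point $x\in\mathcal M$. Put $G=G_x$, $\mathfrak g=\operatorname{Lie}G$, $V_i=\mathcal H^i(\mathbb T_{\mathfrak M}|_x)$ and $\mathbb V=V_0\oplus V_1^\vee$. The following lemma is proved in Subsection 6.1.

**Lemma 2.1.1.** *There are an affine étale neighborhood $U$ of the image of $x$ in $M$, a smooth affine $G$-scheme $Y$ with a fixed point, and equivariant maps $q\colon Y\to V_0$ and $s\colon Y\to V_1$ vanishing at that point, such that:*

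1. *$q$ is the base change of an étale map $Y/\!\!/G\to V_0/\!\!/G$;*
2. *$\mathfrak M_U\simeq[s^{-1}(0)/G]$, where the zero locus is derived and the fixed point corresponds to $x$;*
3. *the restrictions of $l$ and $\delta$ are given by the characters $l_x$ and $\delta_x$.*

We call this a *chart at $x$*, and write $j\colon\mathfrak M_U\to[Y/G]$ for the embedding. To *shrink* the chart is to invert an invariant function on $Y$ which is non-zero at $x$. Since $G$ is reductive, we can shrink into any invariant open neighborhood of $x$.

### 2.2. Factorizations

Choose a basis $t_1,\dots,t_r$ of $V_1$, with dual basis $\xi_1,\dots,\xi_r$, and let $s_i$ be the components of $s$. The derived zero locus is the spectrum of
$$A=\mathcal O(Y)[\xi_1,\dots,\xi_r],\qquad\deg\xi_i=-1,\quad d\xi_i=s_i .$$
Put
$$R=\mathcal O(Y)[t_1,\dots,t_r],\qquad\deg t_i=2,\qquad w=\sum s_it_i ,$$
and let $X=\operatorname{Spec}R=Y\times V_1^\vee$. Then $\mathcal N\times_MU=[\operatorname{Crit}(w)/G]$.

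A *factorization* is a graded $G$-equivariant $R$-module with an equivariant endomorphism $d$ of degree one such that $d^2=w$. It is *finite* if the module is finitely generated and projective. Finite factorizations form a dg-category $\mathrm{MF}$ with morphism complexes $\operatorname{Hom}_R(P,Q)^G$.

Since $Y$ is smooth, truncating a free resolution represents each $E\in D^b_{\rm coh}(\mathfrak M_U)$ by an equivariant dg $A$-module which is finitely generated and projective over $\mathcal O(Y)$. For such a module set
$$\Phi E=\Big(R\otimes_{\mathcal O(Y)}E,\ d_E+\sum t_i\xi_i\Big).$$
Reducing $\Phi E$ modulo $(t)$ gives $j_*E$.

**Proposition 2.2.1** ([Isi13, Shi12, Hir17], [AG15, Appendix H])**.** *The functor $\Phi\colon D^b_{\rm coh}(\mathfrak M_U)\to\mathrm{MF}$ is an equivalence. The singular support of $E$ is the support of the $R$-module $H^*\operatorname{End}_R(\Phi E)$.*

*Proof.* We recall the argument. Resolve $A$ over $A\otimes_{\mathcal O(Y)}A$ by adjoining variables $u_i$ of degree $-2$ with $du_i=\xi_i\otimes1-1\otimes\xi_i$. Tensoring with $E$ gives a projective resolution of $E$. It identifies $\mathbf R\mathrm{Hom}_A(E,F)$ with $\operatorname{Hom}_R(\Phi E,\Phi F)$, where $t_i$ acts as $\partial/\partial u_i$. So $\Phi$ is fully faithful. The operators $\partial/\partial u_i$ are the Hochschild classes which compute singular support [AG15, Section 5.3], and this gives the second assertion.

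For $Q\in\mathrm{MF}$, consider the dg $A$-module $E=\operatorname{Hom}_R(\Phi A,Q)$. Filter it by total order in the $t_i$ and the duals of the $\xi_i$. The filtration is finite in each degree. Its associated graded is the tensor product of $Q/(t)Q$ with the Koszul complex of the $t_i$. Hence $\varphi\mapsto\varphi(1)$ is a quasi-isomorphism $E\to Q/(t)Q$, and $E$ has a model $E'\to E$ of the kind used above. The evaluation $\Phi E'\to Q$ is a quasi-isomorphism modulo $(t)$. It is therefore a homotopy equivalence, because the $t$-adic filtration on morphism complexes is finite in each degree. ∎

### 2.3. Morphisms in DT categories

Let $X^{\rm ss}$ be the preimage of $\mathbb V^{l\text{-ss}}$ under $q\times\mathrm{id}\colon X\to\mathbb V$. Every map from $[\mathbb A^1/\mathbb C^*]$ to an algebraic space is constant. So semistability is unaffected by base change along $U\to M$ or along $Y/\!\!/G\to V_0/\!\!/G$. It is also unaffected by passing to a closed substack. Therefore
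$$\mathcal N^{l\text{-ss}}\times_MU=[(\operatorname{Crit}(w)\cap X^{\rm ss})/G].$$

The unstable locus in $\mathbb V$ is cut out by semi-invariants $f_1,\dots,f_m$, which we may take homogeneous in $t$. (For irrational $l$ see Subsection 6.3.) Let $\check C^\bullet$ be the Čech complex of the cover of $X^{\rm ss}$ by the open sets $\{f_i\ne0\}$. It is a bounded complex of flat graded equivariant $R$-modules.

**Lemma 2.3.1.** *On a chart, $\mathbf R\mathrm{Hom}_{\mathcal{DT}(U)}(E,F)$ is the total complex of $\operatorname{Hom}_R(\Phi E,\check C^\bullet\otimes_R\Phi F)^G$.*

*Proof.* The augmented complex $R\to\check C^\bullet$ is the colimit of the Koszul complexes $K_n=\bigotimes_i(R\to f_i^{-n}R)$. The finite factorizations $K_n\otimes\Phi F$ are supported on the unstable locus. If $P\in\mathrm{MF}$ is supported there, each $f_i$ acts nilpotently on $H^*\operatorname{Hom}_R(P,\Phi F)$. Hence $\operatorname{Hom}_R(P,\check C^\bullet\otimes\Phi F)$ is acyclic. Now apply (1.5.1). ∎

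The next lemma lets us work on charts. It is proved in Subsection 6.2.

**Lemma 2.3.2.** *For $E,F\in D^b_{\rm coh}(\mathfrak M)$, both assignments*
$$U\mapsto\mathbf R\mathrm{Hom}_{\mathfrak M_U}(E,F),\qquad U\mapsto\mathbf R\mathrm{Hom}_{\mathcal{DT}(U)}(E,F)$$
*satisfy étale descent and define quasi-coherent complexes on $M$.*

## 3. Intrinsic window subcategories

The highest weight of the fiber at a closed point makes sense for a perfect complex. We extend it to all of $D^b_{\rm coh}(\mathfrak M)$ and use it to define the window.

### 3.1. Highest weights of coherent complexes

Fix a closed point $x$ and a cocharacter $\lambda$ of $G_x$. A coherent sheaf supported at $x$ has finite length, and its simple factors are representations of $G_x$. For $N\in D^b_{\rm coh}(\mathfrak M)$ supported at $x$, let $\operatorname{top}_\lambda(N)$ be the largest $\lambda$-weight in a simple factor of a cohomology sheaf of $N$.

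**Lemma 3.1.1.** *For such an $N$ and any perfect complex $P$,*
$$\operatorname{top}_\lambda(N\otimes P)=\operatorname{top}_\lambda(N)+\operatorname{top}_\lambda(P|_x).$$

*Proof.* Call the two terms on the right $a$ and $b$. If either is $-\infty$ then $N\otimes P=0$, so assume both are finite. Refine the canonical filtration of $N$ to a sequence
$$0=N_0\to N_1\to\dots\to N_m=N$$
with cones $W_i[-p_i]$, where the $W_i$ are representations of $G_x$ and $p_1\le\dots\le p_m$. After tensoring with $P$, the cones become $W_i\otimes P|_x[-p_i]$. So $\operatorname{top}_\lambda(N\otimes P)\le a+b$.

Now work modulo the Serre subcategory of sheaves supported at $x$ with $\operatorname{top}_\lambda<a+b$. Let $i$ be the last index with $\operatorname{top}_\lambda(W_i)=a$. Let $k$ be the largest degree with $\operatorname{top}_\lambda(H^k(P|_x))=b$. In the quotient category, $N\otimes P$ and $N_i\otimes P$ have the same cohomology, and $N_{i-1}\otimes P$ has none in degrees above $p_i+k$. Hence $\mathcal H^{p_i+k}(N\otimes P)$ surjects onto $W_i\otimes H^k(P|_x)$, which is non-zero in the quotient. ∎

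**Proposition-Definition 3.1.2.** *Let $E\in D^b_{\rm coh}(\mathfrak M)$. Let $K\ne0$ be a perfect complex supported at $x$ on $\mathfrak M_U$, for some pointed étale neighborhood $U$ of the image of $x$. Then*
$$h_\lambda(E):=\operatorname{top}_\lambda(E\otimes K)-\operatorname{top}_\lambda(K)\in\mathbb Z\cup\{-\infty\}$$
*is independent of $U$ and $K$.*

*Proof.* Two choices $K,K'$ can be compared on a common neighborhood. Applying Lemma 3.1.1 to $E\otimes K\otimes K'$ in two ways gives
$$\operatorname{top}_\lambda(E\otimes K)+\operatorname{top}_\lambda(K'|_x)=\operatorname{top}_\lambda(E\otimes K')+\operatorname{top}_\lambda(K|_x).$$
Subtract the same identity for $E=\mathcal O_{\mathfrak M}$, in which all terms are finite. ∎

A chart supplies such a $K$ at each of its closed points. Let $y\in s^{-1}(0)$ have closed orbit, and take $K=j^*\mathcal O_{Gy}$. This is perfect because $Y$ is smooth. We have $j_*(E\otimes K)=j_*E\otimes\mathcal O_{Gy}$, whose cohomology sheaves are the homogeneous bundles on $Gy$ with fibers $H^*(j_*E|_y)$. For $E=\mathcal O$ these fibers form $\bigwedge^*V_1^\vee$. So for every cocharacter $\lambda$ of $G_y\subset G$,
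$$h_\lambda(E)=\operatorname{top}_\lambda(j_*E|_y)-\langle\lambda,V_1^\vee\rangle_+ .\tag{3.1.1}$$

### 3.2. Definition of the window

Write $\mathbb L_x$ for the class of $\mathbb L_{\mathfrak M}|_x$ as a virtual representation, and put
$$e_\lambda(E)=h_\lambda(E)-\langle\lambda,\delta_x\rangle-\tfrac12\langle\lambda,\mathbb L_x\rangle_+ .$$

**Definition 3.2.1.** The subcategory $\mathcal W^{\mathbb S}_\delta(\mathfrak M)$ consists of the objects $E$ such that
$$e_\lambda(E)\le-\tfrac12\langle\lambda,\mathbb U_x\rangle_+\tag{3.2.1}$$
for all closed points $x$ and all cocharacters $\lambda$ of $G_x$. The subcategory $\widetilde{\mathcal W}_\delta(\mathfrak M)$ is defined in the same way by the inequality
$$e_\lambda(E)\le\tfrac12\min\{0,\langle\lambda,\mathbb L_x\rangle\}.\tag{3.2.2}$$

Both subcategories are triangulated, and membership in them is étale local on $M$. The second does not involve $\mathbb S$. We need it for gluing, because the decompositions $\mathbb S_x\oplus\mathbb U_x$ at different points are unrelated.

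In a chart at $x$, we have $\mathbb L_y=V_0^\vee-V_1^\vee-\mathfrak g$ at every closed point $y$. Since $\mathbb S_x$ and $\mathfrak g$ are self-dual, every cocharacter $\lambda$ of $G_y$ satisfies $\langle\lambda,\mathbb L_y\rangle=-\langle\lambda,\mathbb V\rangle=-\langle\lambda,\mathbb U_x\rangle$. Hence
$$-\langle\lambda,\mathbb U_x\rangle_+\le\min\{0,\langle\lambda,\mathbb L_y\rangle\}.\tag{3.2.3}$$
Taking $y=x$ shows that $\mathcal W^{\mathbb S}_\delta(\mathfrak M)\subset\widetilde{\mathcal W}_\delta(\mathfrak M)$. With $\delta'=\delta_x-\frac12\det V_0$, formula (3.1.1) becomes
$$e_\lambda(E)=\operatorname{top}_\lambda(j_*E|_y)-\langle\lambda,\delta'\rangle-\tfrac12\langle\lambda,\mathbb V-\mathfrak g\rangle_+ .\tag{3.2.4}$$

**Remark 3.2.2.** The computation (3.1.1) works for any presentation as a derived zero locus. It shows that (3.2.1), for $\lambda$ and $-\lambda$, gives the two bounds of [Toda, Definition 5.2.12] at closed points.

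## 4. Vector bundles on linear GIT quotients

In this section $G$ is reductive with maximal torus $T$, and $l$ is a real character of $G$. By the Hilbert–Mumford criterion, a vector $v$ in a representation is $l$-semistable if and only if, for every $g\in G$, the character $l$ lies in the cone spanned by the $T$-weights occurring in $gv$.

### 4.1. Quantization

We quote Teleman's theorem in the following special case. Its usual statement has $l$ rational, and Subsection 6.3 reduces to that.

**Theorem 4.1.1** ([Tel00]; see also [HL15, Theorem 3.29])**.** *Let $\mathbb V$ and $W$ be representations of $G$. Suppose that*
$$\operatorname{top}_\lambda(W)<\langle\lambda,\mathbb V^\vee-\mathfrak g\rangle_+\quad\text{whenever }\langle\lambda,l\rangle<0.\tag{4.1.1}$$
*Then $(W\otimes\mathcal O(\mathbb V))^G\to\mathbf R\Gamma(\mathbb V^{l\text{-ss}},W\otimes\mathcal O)^G$ is a quasi-isomorphism.*

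On a chart we can base change along the flat map $Y/\!\!/G\to V_0/\!\!/G$. So (4.1.1) gives a quasi-isomorphism
$$(W\otimes R)^G\xrightarrow{\ \sim\ }(W\otimes\check C^\bullet)^G.\tag{4.1.2}$$

### 4.2. Generation

Let $\mathbb S$ be a self-dual representation and $\delta'$ a real character of $G$. Call a representation $W$ *small* if
$$\operatorname{top}_\lambda(W)\le\langle\lambda,\delta'\rangle+\tfrac12\langle\lambda,\mathbb S-\mathfrak g\rangle_+\quad\text{for all }\lambda .$$
There are finitely many small irreducible representations. The following is a form of [HLS20, Proposition 3.11].

**Proposition 4.2.1.** *Suppose that $l$ lies in no proper subspace spanned by weights of $\mathbb S$. Then for every representation $W$, the bundle $W\otimes\mathcal O$ lies in the thick subcategory of $D^b_{\rm coh}([\mathbb S^{l\text{-ss}}/G])$ generated by the bundles of small representations.*

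*Proof.* Induction from the identity component $G^\circ$ preserves smallness, and $W$ is a summand of $\operatorname{Ind}_{G^\circ}^GW$. By pushing forward along $[\mathbb S^{l\text{-ss}}/G^\circ]\to[\mathbb S^{l\text{-ss}}/G]$, we may thus assume that $G$ is connected.

Fix a Weyl-invariant inner product on the real weight space, and let $\rho$ be half the sum of the positive roots. Let $\mu$ range over $\rho+\operatorname{Hom}(T,\mathbb C^*)$. If $\mu$ is regular, with dominant Weyl conjugate $\mu^+$, let $L(\mu)$ be the irreducible representation of highest weight $\mu^+-\rho$. Otherwise put $L(\mu)=0$.

Let $\beta_1,\dots,\beta_n$ be the weights of $\mathbb S$, with multiplicity, and write $\beta_I=\sum_{i\in I}\beta_i$. Consider the Weyl-invariant polytope
$$\Pi=\Big\{\sum c_i\beta_i:0\le c_i\le\tfrac12\Big\}.$$
The maximum of $\lambda$ on $\Pi$ is $\frac12\langle\lambda,\mathbb S\rangle_+$. For dominant $\lambda$ we also have $\langle\lambda,\rho\rangle=\frac12\langle\lambda,\mathfrak g\rangle_+$. So $L(\mu)$ is small whenever $\mu-\delta'\in\Pi$.

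*Step 1: a perturbation.* For $\varepsilon\in\mathbb R$ write
$$\mu-\delta'-\varepsilon l=p_\mu+\nu_\mu ,$$
where $p_\mu$ is the point of $\Pi$ nearest to the left side. Then $p_\mu$ maximizes $(\nu_\mu,-)$ on $\Pi$. So $p_\mu=\sum c_i\beta_i$ with $0\le c_i\le\frac12$ and
$$c_i=\tfrac12\ \text{ if }(\nu_\mu,\beta_i)>0,\qquad c_i=0\ \text{ if }(\nu_\mu,\beta_i)<0.\tag{4.2.1}$$
Put $I_\mu=\{i:(\nu_\mu,\beta_i)>0\}$. We claim that $\varepsilon$ can be chosen so that, for all $\mu$:

- (a) if $\nu_\mu=0$, then $L(\mu)$ is small;
- (b) if $\nu_\mu\ne0$, then $(\nu_\mu,l)\ne0$.

Property (a) holds for all small $\varepsilon$, since $\Pi$ is compact and the $\mu$ form a translate of a lattice. For (b), let $H$ be the span of the $\beta_i$ orthogonal to $\nu_\mu$, and let $\operatorname{pr}$ be the orthogonal projection onto $H^\perp$. By (4.2.1),
$$\nu_\mu=\operatorname{pr}\big(\mu-\delta'-\tfrac12\beta_{I_\mu}\big)-\varepsilon\operatorname{pr}(l).$$
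The subspace $H$ is proper, so $\operatorname{pr}(l)\ne0$. Hence each of the countably many possible triples $(\mu,I_\mu,H)$ excludes just one value of $\varepsilon$. This proves the claim.

*Step 2: the distance decreases.* Let $\emptyset\ne I\subset I_\mu$. By self-duality, we can match the indices $i\in I$ with distinct indices $i'$ such that $\beta_{i'}=-\beta_i$. Changing each pair $(c_i,c_{i'})$ from $(\frac12,0)$ to $(0,\frac12)$ shows that $p_\mu-\beta_I\in\Pi$. This point is at distance $|\nu_\mu|$ from $\mu-\beta_I-\delta'-\varepsilon l$. It is not the nearest point, since it does not maximize $(\nu_\mu,-)$. Hence
$$|\nu_{\mu-\beta_I}|<|\nu_\mu|.$$

*Step 3: induction.* We treat $W=L(\mu)$ by induction on $|\nu_\mu|$. This is possible because only finitely many $\mu$ have $|\nu_\mu|$ below a given bound. By (a) we may assume $\nu_\mu\ne0$. By (b) we can choose $\sigma=\pm\nu_\mu$ with $(\sigma,l)<0$.

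Take a Borel subgroup $B\supset T$ whose roots pair non-negatively with $\sigma$. Let $\mathbb S'\subset\mathbb S$ be the sum of the weight spaces which pair non-negatively with $\sigma$. It is $B$-stable. All its points are unstable, because $l$ is not in the cone spanned by its weights.

Put $Q=\mathbb S/\mathbb S'$. The tautological section of $Q\otimes\mathcal O$ has no zeros on $\mathbb S^{l\text{-ss}}$. So the Koszul complexes $\bigwedge^\bullet Q\otimes\mathcal O$ and $\bigwedge^\bullet Q^\vee\otimes\mathcal O$ are exact on $[\mathbb S^{l\text{-ss}}/B]$. By self-duality, one of $Q$ and $Q^\vee$ has weights $-\beta_i$ for $i\in I_\mu$. Its Koszul complex is filtered by the line bundles of weights $-\beta_I$, for $I\subset I_\mu$.

Twist this complex by $\mu+\rho_B$, where $\rho_B$ is half the sum of the roots of $B$, and push it forward to $[\mathbb S^{l\text{-ss}}/G]$. By Borel–Weil–Bott, the piece indexed by $I$ becomes a shift of $L(\mu-\beta_I)\otimes\mathcal O$. So $L(\mu)\otimes\mathcal O$ lies in the triangulated subcategory generated by the pieces with $I\ne\emptyset$. By Step 2, the induction hypothesis applies to them. ∎

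## 5. Window theorem for DT categories

Throughout this section $\delta$ is $l$-generic.

### 5.1. Full faithfulness

**Proposition 5.1.1.** *For every quasi-compact étale $U\to M$, the functor $\widetilde{\mathcal W}_\delta(\mathfrak M_U)\to\mathcal{DT}(U)$ is fully faithful.*

*Proof.* Replace $\mathfrak M$ by $\mathfrak M_U$, and take $E,F\in\widetilde{\mathcal W}_\delta(\mathfrak M)$. By Lemma 2.3.2, it suffices to compare the two morphism complexes on some chart at each closed point $x$.

First we make $\Phi E$ minimal at $x=(x,0)\in X$. Suppose its differential is non-zero on the fiber at $x$. Choose a non-zero homogeneous subrepresentation of the fiber on which $d$ is injective, and lift it to $W'\subset\Phi E$. Then $(W'\oplus dW')\otimes R$ is a contractible factorization, and its map to $\Phi E$ is injective on the fiber at $x$. After shrinking, this is a split injection of modules, and we replace $\Phi E$ by the cokernel.

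Repeating this and shrinking again, we may assume that the module underlying $\Phi E$ is $W_E\otimes R$, with $W_E=H^*(j_*E|_x)$. Do the same for $F$. The module underlying $\operatorname{Hom}_R(\Phi E,\Phi F)$ is then $W\otimes R$, with $W=W_E^\vee\otimes W_F$. By (3.2.4),
$$\operatorname{top}_\lambda(W)=e_{-\lambda}(E)+e_\lambda(F)+\tfrac12\langle\lambda,\mathbb V\rangle+\langle\lambda,\mathbb V^\vee-\mathfrak g\rangle_+ .$$

If $\langle\lambda,l\rangle<0$, then $\langle\lambda,\delta\rangle$ is irrational, so (3.2.2) is strict for $\pm\lambda$. Adding the two inequalities gives
$$e_{-\lambda}(E)+e_\lambda(F)<-\tfrac12|\langle\lambda,\mathbb V\rangle| .$$
So $W$ satisfies (4.1.1). By (4.1.2), the map
$$\operatorname{Hom}_R(\Phi E,\Phi F)^G\to\operatorname{Hom}_R(\Phi E,\check C^\bullet\otimes\Phi F)^G$$
is a resolution of finite length in the Čech direction. It is therefore a quasi-isomorphism on total complexes, and Lemma 2.3.1 finishes the proof. ∎

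### 5.2. Lifting objects on a chart

**Proposition 5.2.1.** *Suppose that $l$ is $\mathbb S$-generic and compatible with $\mathbb S$, and let $U$ be a chart at $x$. Every object of $\mathcal{DT}(U)$ is isomorphic to an object of $\widetilde{\mathcal W}_\delta(\mathfrak M_U)$ which satisfies (3.2.1) at $x$.*

*Proof.* Let $W_0$ be the sum of the irreducible representations which are small for $\mathbb S_x$ and $\delta'=\delta_x-\frac12\det V_0$. Put
$$\mathcal T=W_0\otimes R,\qquad\Lambda=\operatorname{End}_R(\mathcal T)^G .$$
The graded ring $\Lambda$ is finite over $R^G$, hence noetherian, and $w$ is central in it.

If $\langle\lambda,l\rangle<0$, then $\langle\lambda,\delta'\rangle$ is irrational. So
$$\operatorname{top}_\lambda(W_0^\vee\otimes W_0)<\langle\lambda,\mathbb S_x-\mathfrak g\rangle_+\le\langle\lambda,\mathbb V^\vee-\mathfrak g\rangle_+ .$$
By (4.1.2), the derived endomorphism algebra of $\mathcal T$ on $[X^{\rm ss}/G]$ is $\Lambda$.

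Let $P$ be a finite factorization, and ignore its differential and grading for the moment. As a module it is a summand of $W\otimes R$ for some representation $W$. By compatibility, $X^{\rm ss}$ maps to $\mathbb S_x^{l\text{-ss}}$. So by Proposition 4.2.1, the restriction of $P$ to $[X^{\rm ss}/G]$ lies in the thick subcategory generated by $\mathcal T$. The complex
$$N^\bullet=\operatorname{Hom}_R(\mathcal T,\check C^\bullet\otimes P)^G$$
computes $\mathbf R\mathrm{Hom}(\mathcal T,P)$ on $[X^{\rm ss}/G]$. It therefore has two properties:

1. $N^\bullet$ is a perfect complex of right $\Lambda$-modules;
2. the evaluation $N^\bullet\otimes^{\mathbf L}_\Lambda\mathcal T\to\check C^\bullet\otimes P$ is a quasi-isomorphism over $X^{\rm ss}$.

Indeed, both hold with $\mathcal T$ in place of $P$, and both pass to cones and summands.

Now restore the differential and grading of $P$. They make $N^\bullet$ a bounded complex of graded modules over
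$$\Lambda'=\Lambda[d]/(d^2-w),\qquad\deg d=1 .$$
This ring is noetherian and free of rank two over $\Lambda$. By (1), $N^\bullet$ has a bounded above resolution by finitely generated graded free $\Lambda'$-modules. By (1) again, its syzygies far enough to the left are projective over $\Lambda$. Truncating gives a quasi-isomorphism $Q^\bullet\to N^\bullet$ from a bounded complex of graded $\Lambda'$-modules which are finitely generated and projective over $\Lambda$.

Each $Q^i\otimes_\Lambda\mathcal T$ is a finite factorization. We obtain maps of bounded complexes of factorizations
$$Q^\bullet\otimes_\Lambda\mathcal T\longrightarrow\check C^\bullet\otimes P\longleftarrow P .$$
Both are quasi-isomorphisms over $X^{\rm ss}$, the first by (2). So both become quasi-isomorphisms after applying $\operatorname{Hom}_R(P',\check C^\bullet\otimes-)^G$, for any $P'\in\mathrm{MF}$. By Lemma 2.3.1 and Yoneda's lemma, $P$ is isomorphic in $\mathcal{DT}(U)$ to the totalization of $Q^\bullet\otimes_\Lambda\mathcal T$.

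Let $E$ correspond to this totalization under $\Phi$. The underlying module of the totalization is a summand of a sum of shifts of $\mathcal T$. Hence $\operatorname{top}_\lambda(j_*E|_y)\le\operatorname{top}_\lambda(W_0)$ for every closed point $y$ of the chart and every cocharacter $\lambda$ of $G_y$. By (3.2.4) and smallness,
$$e_\lambda(E)\le-\tfrac12\langle\lambda,\mathbb U_x\rangle_+ .$$
At $y=x$ this is (3.2.1). At any $y$ it implies (3.2.2), by (3.2.3). ∎

### 5.3. Proof of the window theorem

*Proof of Theorem 1.2.2.* Since $\mathcal W^{\mathbb S}_\delta(\mathfrak M)\subset\widetilde{\mathcal W}_\delta(\mathfrak M)$, full faithfulness follows from Proposition 5.1.1.

Suppose that $l$ is $\mathbb S$-generic and compatible with $\mathbb S$, and let $F\in\mathcal{DT}(M)$. To each étale $U\to M$ attach the space of pairs consisting of an object $E\in\widetilde{\mathcal W}_\delta(\mathfrak M_U)$ and an isomorphism $E\cong F|_U$ in $\mathcal{DT}(U)$. These spaces form an étale sheaf, by descent for coherent complexes and Lemma 2.3.2. Each is empty or contractible by Proposition 5.1.1. Those attached to charts are non-empty by Proposition 5.2.1. So the sheaf has a global section, which is an object $E\in\widetilde{\mathcal W}_\delta(\mathfrak M)$ lifting $F$.

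Let $x$ be a closed point. By uniqueness of lifts, $E$ is isomorphic on a chart at $x$ to the object given by Proposition 5.2.1. So $E$ satisfies (3.2.1) at $x$. Hence $E\in\mathcal W^{\mathbb S}_\delta(\mathfrak M)$. ∎

*Proof of Corollary 1.2.3.* As $x$ and $\lambda$ vary, the pairs $(\langle\lambda,l_{1,x}\rangle,\langle\lambda,l_{2,x}\rangle)$ take countably many values. So a very general real linear combination $\delta$ of $l_1$ and $l_2$ is both $l_1$-generic and $l_2$-generic. The required functor is $\Theta_{l_2}\circ\Theta_{l_1}^{-1}$. ∎

## 6. Some auxiliary results

### 6.1. Proof of Lemma 2.1.1

The slice theorem for stacks with good moduli spaces [AHR20, AHR], in its derived form [AHPS], gives an affine étale neighborhood $U$ with $\mathfrak M_U\simeq[\operatorname{Spec}A'/G]$ and $x$ a fixed point. It remains to choose a minimal presentation equivariantly, as in [BBJ19, Theorem 4.1].

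Embed $\operatorname{Spec}H^0(A')$ in a representation so that $x$ is the origin. Its tangent space there is $V_0$. Choose a subrepresentation of its ideal which maps isomorphically onto the conormal space of $V_0$ at the origin, and let $Y$ be its zero locus. Then $Y$ is smooth at $x$, and an equivariant linear projection $q\colon Y\to V_0$ is étale at $x$. Luna's fundamental lemma [Lun73] gives (1) after shrinking.

Since $Y$ is smooth and $G$ is reductive, $\mathcal O(Y)\to H^0(A')$ lifts equivariantly to $\mathcal O(Y)\to A'$. The homotopy fiber $I$ of this map satisfies
$$H^0(I)\otimes\mathbb C(x)=H^{-1}(\mathbb L_{A'/\mathcal O(Y)}|_x)=V_1^\vee .$$
An equivariant lift $V_1^\vee\to I$ defines $s$ and a closed immersion $\operatorname{Spec}A'\to s^{-1}(0)$. The cotangent complex of this immersion vanishes at $x$, so it is an equivalence after shrinking. This gives (2).

Finally, let $\mathcal L$ be a line bundle. A trivialization of $\mathcal L\otimes\mathcal L_x^{-1}$ at $x$ lifts to an invariant section, which is invertible after shrinking. This gives (3). ∎

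### 6.2. Proof of Lemma 2.3.2

As in [Toda, Section 7.2], the point is compact generation. Let $\mathcal I(U)=\operatorname{IndCoh}(\mathfrak M_U)$, and let $\mathcal I_{\mathcal Z}(U)$ be the subcategory of objects with singular support over $\mathcal Z$. Both are étale sheaves of categories. We use the following facts.

- $\mathcal I(U)$ is compactly generated, with compact objects $D^b_{\rm coh}(\mathfrak M_U)$ [DG13, Theorem 3.3.5].
- The inclusion of $\mathcal I_{\mathcal Z}(U)$ has a continuous right adjoint $\Gamma_{\mathcal Z}$, which commutes with étale pull-back [AG15, Section 8.2].
- On a chart, $\mathcal I_{\mathcal Z}(U)$ is compactly generated [AG15, Corollary 9.2.7].
- Let a quasi-coherent sheaf of presentable stable categories on a quasi-compact quasi-separated algebraic space be étale locally compactly generated. Then its category of global sections is compactly generated [Lur, Theorems 10.3.2.1, D.5.3.1]; see also [Toë12] and [HR17, Theorem 6.9].

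For an étale map of affines $U'\to U$, pull-back and push-forward preserve the support condition. Push-forward is continuous and conservative, and it satisfies the projection formula. So $\mathcal I_{\mathcal Z}(U')$ is the category of $\mathcal O(U')$-modules in $\mathcal I_{\mathcal Z}(U)$. In other words, $\mathcal I_{\mathcal Z}$ is quasi-coherent.

By the last two facts, $\mathcal I_{\mathcal Z}(U)$ is compactly generated for every $U$. By the first two, its compact objects are its coherent objects. Now (1.5.1) gives
$$\mathbf R\mathrm{Hom}_{\mathcal{DT}(U)}(E,F)=\mathbf R\mathrm{Hom}_{\mathcal I(U)}\big(E,\operatorname{Cone}(\Gamma_{\mathcal Z}F\to F)\big).$$
For any $F''\in\mathcal I(M)$, the assignment $U\mapsto\mathbf R\mathrm{Hom}_{\mathcal I(U)}(E,F'')$ is a sheaf. It is quasi-coherent by the projection formula and compactness of $E$. This proves both assertions. ∎

### 6.3. Real characters

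The criterion at the start of Section 4 involves only the finitely many rational cones spanned by sets of weights of $\mathbb V$. There are rational characters $l'$, arbitrarily close to $l$, which lie in exactly the same cones as $l$. They have the same semistable locus as $l$. Hence the unstable locus is cut out by semi-invariants.

Teleman's theorem for $l'$ needs the inequality in (4.1.1) only for the Kempf–Ness cocharacters of $l'$. Each of these points along the shortest vector from $l'$ to one of the cones not containing it. That vector depends continuously on $l'$, and for $l'=l$ it pairs negatively with $l$. So when $l'$ is close to $l$, all its Kempf–Ness cocharacters satisfy $\langle\lambda,l\rangle<0$. Theorem 4.1.1 for $l$ thus follows from the rational case.

## References

[AG15] D. Arinkin and D. Gaitsgory, *Singular support of coherent sheaves and the geometric Langlands conjecture*, Selecta Math. **21** (2015), 1–199.

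[AHPS] E. Ahlqvist, J. Hekking, M. Pernice and M. Savvas, *Good moduli spaces in derived algebraic geometry*, arXiv:2309.16574.

[AHR] J. Alper, J. Hall and D. Rydh, *The étale local structure of algebraic stacks*, arXiv:1912.06162.

[AHR20] J. Alper, J. Hall and D. Rydh, *A Luna étale slice theorem for algebraic stacks*, Ann. of Math. **191** (2020), 675–738.

[BBJ19] C. Brav, V. Bussi and D. Joyce, *A Darboux theorem for derived schemes with shifted symplectic structure*, J. Amer. Math. Soc. **32** (2019), 399–443.

[BFK19] M. Ballard, D. Favero and L. Katzarkov, *Variation of geometric invariant theory quotients and derived categories*, J. Reine Angew. Math. **746** (2019), 235–303.

[BPT] C. Bu, T. Pădurariu and Y. Toda, *Semiorthogonal decompositions for stacks*, arXiv:2605.25976.

[DG13] V. Drinfeld and D. Gaitsgory, *On some finiteness questions for algebraic stacks*, Geom. Funct. Anal. **23** (2013), 149–294.

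[Dri04] V. Drinfeld, *DG quotients of DG categories*, J. Algebra **272** (2004), 643–691.

[Hir17] Y. Hirano, *Derived Knörrer periodicity and Orlov's theorem for gauged Landau–Ginzburg models*, Compos. Math. **153** (2017), 973–1007.

[HL] D. Halpern-Leistner, *Derived Θ-stratifications and the D-equivalence conjecture*, arXiv:2010.01127.

[HL15] D. Halpern-Leistner, *The derived category of a GIT quotient*, J. Amer. Math. Soc. **28** (2015), 871–912.

[HLS20] D. Halpern-Leistner and S. V. Sam, *Combinatorial constructions of derived equivalences*, J. Amer. Math. Soc. **33** (2020), 735–773.

[HR17] J. Hall and D. Rydh, *Perfect complexes on algebraic stacks*, Compos. Math. **153** (2017), 2318–2367.

[Isi13] M. U. Isik, *Equivalence of the derived category of a variety with a singularity category*, Int. Math. Res. Not. (2013), 2787–2808.

[Lun73] D. Luna, *Slices étales*, Bull. Soc. Math. France, Mémoire **33** (1973), 81–105.

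[Lur] J. Lurie, *Spectral algebraic geometry*, book manuscript, 2018.

[PT] T. Pădurariu and Y. Toda, *The Dolbeault geometric Langlands conjecture via limit categories*, arXiv:2508.19624.

[Seg11] E. Segal, *Equivalences between GIT quotients of Landau–Ginzburg B-models*, Comm. Math. Phys. **304** (2011), 411–432.

[Shi12] I. Shipman, *A geometric approach to Orlov's theorem*, Compos. Math. **148** (2012), 1365–1389.

[ŠVdB17] Š. Špenko and M. Van den Bergh, *Non-commutative resolutions of quotient singularities for reductive groups*, Invent. Math. **210** (2017), 3–67.

[Tel00] C. Teleman, *The quantization conjecture revisited*, Ann. of Math. **152** (2000), 1–43.

[Toda] Y. Toda, *Categorical Donaldson–Thomas theory for local surfaces*, arXiv:1907.09076; Lecture Notes in Math. **2350** (2024). Numbering refers to the arXiv version.

[Todb] Y. Toda, *Semiorthogonal decompositions for categorical Donaldson–Thomas theory via Θ-stratifications*, arXiv:2106.05496.

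[Todc] Y. Toda, *Semiorthogonal decompositions of limit categories for symmetric stacks*, arXiv:2611.33771.

[Toë12] B. Toën, *Derived Azumaya algebras and generators for twisted derived categories*, Invent. Math. **189** (2012), 581–652.
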